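\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\title{Differential graded algebras that are equivalent over $MU$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}

\newcommand{\bF}{\mathbb{F}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\Zp}{\mathbb{Z}_{(p)}}
\newcommand{\sma}{\wedge}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\tmf}{\mathit{tmf}}

\begin{document}

\begin{abstract}
We show that there are differential graded algebras which are equivalent as $MU$-algebras but not quasi-isomorphic, proving a conjecture of Bay{\i}nd{\i}r and Land. At a prime $p$, examples with homology in degrees $0$ and $m>0$ exist exactly when $m \geq 2p-1$. In contrast, $p$-local differential graded algebras which are equivalent over $ku$ are quasi-isomorphic if $p \geq 3$, and the same holds over $\tmf$ if $p \geq 11$. Both bounds are sharp. The examples come from following a $k$-invariant through a change of ground ring, starting from an $\bF_p$-algebra which does not lift to $\bZ/p^2$.
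\end{abstract}

\maketitle

\section{Introduction}
We study how much a differential graded algebra forgets when its ground ring is changed. Recall that a differential graded algebra over $\bZ$ (a DGA), considered up to quasi-isomorphism, is the same as an $H\bZ$-algebra \cite{Sh}. It is therefore an algebra over any commutative $S$-algebra $R$ which maps to $H\bZ$. We call a DGA \emph{formal over $R$} if it is equivalent as an $R$-algebra to its homology ring with zero differential.

Dugger and Shipley \cite{DS07} discovered that information is lost when $R=S$: there is a DGA with homology $\bF_p$ in degrees $0$ and $2p-2$ which is formal over $S$ but not over $\bZ$. Bay{\i}nd{\i}r and Land \cite{BL} found infinitely many DGAs with the same underlying $S$-algebra. They also showed that the members of their family remain distinct as algebras over the complex cobordism spectrum $MU$, and they conjectured \cite[\S 1.2]{BL} that there are nevertheless DGAs which are equivalent as $MU$-algebras without being quasi-isomorphic. We prove this, and find the lowest degree in which it happens.

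\begin{mainthm} \label{thm:A}
Let $p$ be a prime.
\begin{enumerate}
\item Let $m>0$. There is a DGA whose homology is a finite $p$-group concentrated in degrees $0$ and $m$, and which is formal over $MU$ but not over $\bZ$, if and only if $m \geq 2p-1$.
\item For $m=2p-1$ this DGA can be chosen so that it is not even $\bZ$-linearly Morita equivalent to its homology.
\item There are infinitely many pairwise non-quasi-isomorphic DGAs, with homology a finite $p$-group in each degree, which are all equivalent as $MU$-algebras.
\end{enumerate}
\end{mainthm}

The feature of $MU$ which is responsible is that $v_1$ is a polynomial generator. Say that a connective commutative $S$-algebra $R$ with $\pi_0 R=\bZ$ or $\Zp$ is \emph{polynomial at $p$} if
\[ \pi_* R_{(p)} = \Zp[x_1,x_2,\ldots], \]
where the $x_i$ have positive even degree and there are finitely many in each degree. Then $R_{(p)}$ has a complex orientation $\alpha$, and we let $v_1$ be the coefficient of $\alpha^p$ in the $p$-series. We call $v_1$ \emph{indecomposable} if its linear part in the $x_i$ is nonzero mod $p$, and \emph{decomposable} otherwise.

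\begin{mainthm} \label{thm:B}
Let $R$ be polynomial at $p$.
\begin{enumerate}
\item If $v_1$ is indecomposable, then Theorem \ref{thm:A} holds with $R$ in place of $MU$, for DGAs which do not depend on $R$.
\item Two $p$-local DGAs which are equivalent as $R$-algebras are quasi-isomorphic in each of the following cases:
\begin{enumerate}
\item their homology lies in degrees $0,\ldots,2p-2$;
\item $v_1$ is decomposable and their homology lies in degrees $0,\ldots,4p-4$;
\item $v_1$ is decomposable and $\sum_i (|x_i|+1) \leq 4p-4$.
\end{enumerate}
\end{enumerate}
\end{mainthm}

The last case puts no restriction on the DGAs. It shows that a ground ring can determine quasi-isomorphism types without being an $H\bZ$-algebra, and it leads to a complete answer for three familiar ground rings.

\begin{mainthm} \label{thm:C}
Equivalence as $R$-algebras implies quasi-isomorphism for all $p$-local DGAs if and only if $p \geq 3$ when $R=ku$, if and only if $p \geq 5$ when $R=ko$, and if and only if $p \geq 11$ when $R=\tmf$.
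\end{mainthm}

We find the examples by a method of Angeltveit \cite{An}. To compare $MU$-algebra and $S$-algebra structures on Morava $K$-theory, he writes the $k$-invariants of \cite{DS06} as polynomials in Bockstein classes. He then observes that the $p$'th powers of these classes die when the ground ring is changed to $S$, as a consequence of B\"okstedt's calculation of $THH(\bF_p)$. We use this method, though none of his results on Morava $K$-theory, for the change of ground ring from $\bZ$ to $MU$.

Now the $k$-invariants of $\bF_p$ itself all survive. But B\"okstedt's calculation still leaves a trace in the dual ring, the Hochschild homology of $\bF_p$. Its generator $\mu$ in degree $2$ satisfies $\mu^p=0$ over $\bZ$, while over $MU$ the class $\mu^p$ is detected by the Bockstein for $v_1$. We turn this difference into a $k$-invariant which dies over $MU$ by replacing $\bF_p$ with an $\bF_p$-algebra whose topological Hochschild cohomology is not $\mu$-divisible. Any algebra with no flat lift to $\bZ/p^2$ will do.

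The second part of Theorem \ref{thm:B} needs a different argument, since it has to deal with all $k$-invariants and all equivalences at once. For this we compare the two unit maps $H\bZ \to H\bZ \sma_R H\bZ$. The two algebra structures on such a smash product were used by Bay{\i}nd{\i}r \cite{Ba}, over $S$, to produce inequivalent $E_\infty$ DGAs. We use them in the opposite direction.

\subsection{Organization}
In \S \ref{s:k} we recall what we need about $k$-invariants. In \S \ref{s:Fp} we study multiplication by $\mu$ in the Hochschild homology of $\bF_p$, with ground ring $S$, $\bZ$ and a polynomial ring spectrum in turn. In \S \ref{s:alg} we construct the $k$-invariant, and in \S \ref{s:units} we compare the two units. Theorems \ref{thm:A} and \ref{thm:B} are proved in \S \ref{s:proof}, and Theorem \ref{thm:C} in \S \ref{s:ku}.

\subsection{Conventions}
We work in the $\infty$-categories of \cite{Lu}, so everything is derived and a commutative $S$-algebra is an $E_\infty$ ring spectrum. From now on we omit the $H$ for Eilenberg--Mac Lane spectra. We write $P_n$ for the $n$'th Postnikov section and
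\[ THH_R(C;M)=F_{C \sma_R C^{op}}(C,M), \qquad THH_R^n(C;M)=\pi_{-n}THH_R(C;M) \]
for topological Hochschild cohomology. Localizing a ground ring at $p$ does not change its $p$-local algebras, and we do this without comment. We write $\cA_*=\pi_*(\bF_p \sma \bF_p)$ for the dual Steenrod algebra. At $p=2$ the symbols $\tau_0$ and $\tau_1$ stand for $\xi_1$ and $\xi_2$.

\section{$k$-invariants and square zero extensions} \label{s:k}
Let $R$ be a connective commutative $S$-algebra, let $C$ be a discrete $R$-algebra, let $M$ be a discrete $C$-bimodule over $R$, and let $m \geq 0$. Derivations of $C$ are corepresented by the fiber of $C \sma_R C \to C$. It follows that $THH_R^{m+2}(C;M)$ is the group of homotopy classes of $R$-algebra sections of the trivial square zero extension
\[ C \vee \Sigma^{m+1}M \to C; \]
see \cite{DS06} or \cite[\S 7.3.5, \S 7.4.1]{Lu}. Given a class $\kappa$, let $C_\kappa$ be the pullback of the corresponding section and the zero section. The map $C_\kappa \to C$ has fiber $\Sigma^m M$. For $m=0$ it is an ordinary square zero extension of rings. For $m>0$ it is the map $C_\kappa \to P_0C_\kappa$, and every $R$-algebra with homotopy in degrees $0$ and $m$ arises in this way \cite{DS06}.

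By the definition of a pullback, $C_\kappa \to C$ has an $R$-algebra section if and only if $\kappa=0$. In that case $C_\kappa \simeq C \vee \Sigma^m M$ over $C$.

\begin{lemma} \label{lem:formal}
Let $R \to \bZ$ be a map of connective commutative $S$-algebras, let $C$ be a ring, and let $m>0$. Suppose $\kappa \in THH_{\bZ}^{m+2}(C;M)$ is nonzero and maps to zero in $THH_R^{m+2}(C;M)$. Then the DGA $C_\kappa$ is formal over $R$, by an equivalence over $C$, and it is not formal over $\bZ$.
\end{lemma}

\begin{proof}
Restriction of scalars preserves pullbacks and trivial square zero extensions, so $C_\kappa \simeq C \vee \Sigma^m M$ as $R$-algebras over $C$. If $C_\kappa$ were formal over $\bZ$, then $C_\kappa \to P_0 C_\kappa$ would have a $\bZ$-algebra section, and $\kappa$ would be zero.
\end{proof}

\section{Hochschild homology of $\bF_p$} \label{s:Fp}
For a connective commutative $S$-algebra $R$ with $\pi_0R=\bZ$ or $\Zp$, put
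\[ H_R = \bF_p \sma_{\bF_p \sma_R \bF_p} \bF_p. \]
This is a commutative $H_S$-algebra, naturally in $R$. The bar construction gives an increasing multiplicative filtration of $\pi_*H_R$ and a spectral sequence
\begin{equation} \label{eq:bar}
E^2 = Tor^{\pi_*(\bF_p \sma_R \bF_p)}(\bF_p,\bF_p) \Longrightarrow \pi_* H_R.
\end{equation}
For $n>0$ we write $\sigma : \pi_n(\bF_p \sma_R \bF_p) \to \pi_{n+1}H_R$ for the suspension. It lands in filtration $1$ and kills decomposables.

\subsection{Ground ring $S$}
We need the following form of B\"okstedt's theorem.

\begin{theorem}[B\"okstedt \cite{Bo}; see also \cite{HM}] \label{thm:Bok}
We have $\pi_*H_S=\bF_p[\mu]$ with $\mu=\sigma\tau_0$ in degree $2$, and $\mu^p$ is a unit multiple of $\sigma\tau_1$.
\end{theorem}

In particular $H_S/\mu \simeq \bF_p$ as an $H_S$-module. We also write $\mu$ for its image in $\pi_2H_R$.

\subsection{Ground ring $\bZ$}
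Since $\pi_*(\bF_p \sma_\bZ \bF_p)=\Lambda(\tau_0)$, the spectral sequence \eqref{eq:bar} shows that $\pi_*H_\bZ$ is the divided power algebra on $\mu$. Thus $\mu^p=0$, and $\pi_*H_\bZ$ is free over $\bF_p[\mu]/\mu^p$ on the classes $\gamma_{pj}(\mu)$. Each of these gives a map $\Sigma^{2pj}H_S \to H_\bZ$ which extends over the cofiber of $\mu^p$, so there is an equivalence of $H_S$-modules
\begin{equation} \label{eq:split}
H_\bZ \simeq \bigvee_{j \geq 0} \Sigma^{2pj} H_S/\mu^p.
\end{equation}
We fix such an equivalence, and define a map of $H_S$-modules
\begin{equation} \label{eq:b}
b : H_\bZ \longrightarrow H_S/\mu^p \overset{\partial}{\longrightarrow} \Sigma^{2p+1}H_S \longrightarrow \Sigma^{2p+1}\bF_p.
\end{equation}
The three maps are the projection, the boundary map and the augmentation.

\subsection{Polynomial ground rings}
Let $R$ be $p$-local and polynomial at $p$, and put $x_0=p$. Multiplying the maps $R/x_i \to \bF_p$ gives an equivalence from the smash product over $R$ of all the $R/x_i$ to $\bF_p$. We have
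\[ \pi_*(\bF_p \sma_R \bF_p) = \Lambda(e_0,e_1,\ldots), \qquad |e_i|=|x_i|+1, \]
where $e_i$ comes from the top cell of $R/x_i$. (The square of $e_i$ vanishes also at $p=2$, since it has positive even degree and K\"unneth filtration at most $1$.) The Bockstein on $R/x_i$ induces an $R$-module map
\[ \beta_i : \bF_p \to \Sigma^{|x_i|+1}\bF_p, \]
which acts on this exterior algebra as $\pm\partial/\partial e_i$. Hence the composites of distinct $\beta_i$ are dual, up to sign, to the monomials in the $e_i$. See \cite{St} for these standard facts.

The ring map $\phi : \cA_* \to \pi_*(\bF_p \sma_R \bF_p)$ is dual to the map which regards an $R$-linear operation as a Steenrod operation. It takes $\tau_0$ to $\pm e_0$.

\begin{lemma} \label{lem:tau}
If $v_1$ is indecomposable, then $\phi(\tau_1)$ is indecomposable. If $v_1$ is decomposable, then $\phi$ is zero in degree $2p-1$.
\end{lemma}

\begin{proof}
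A composite of two or more distinct $\beta_i$ of total degree $2p-1$ has a factor whose degree is odd and lies between $3$ and $2p-3$. The Steenrod algebra vanishes in these degrees. So in degree $2p-1$ the image of $\phi$ lies in the span of the $e_i$ with $|x_i|=2p-2$.

Fix such an $i$. As a functional on $\cA_*$, the operation $\beta_i$ kills decomposables. It is therefore $c_iQ_1$ for some $c_i \in \bF_p$, where $Q_1$ is the Milnor primitive dual to $\tau_1$. It remains to show that $c_i \neq 0$ if and only if $x_i$ occurs in the linear part of $v_1$ mod $p$.

Let $N$ be the fiber of $\beta_i$. As a $\pi_*R$-module,
\[ \pi_*N = \pi_*R/(x_i^2,\ x_j : j \neq i)=\bF_p\{1,x_i\}. \]
We decide in two ways whether $x_i\alpha^p$ vanishes in $N^2(B\bZ/p)$. First, it is the image of $\alpha^p \in H^{2p}(B\bZ/p;\bF_p)$ under $\Sigma^{2p-2}\bF_p \to N$. So it vanishes if and only if $\alpha^p$ lies in $\beta_i H^1(B\bZ/p;\bF_p)$. Since $Q_1$ maps $H^1$ isomorphically to $H^{2p}$, this happens if and only if $c_i \neq 0$.

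Second, by the Gysin sequence the kernel of $N^2(\mathbb{C}P^\infty) \to N^2(B\bZ/p)$ is $[p](\alpha) \cdot N^0(\mathbb{C}P^\infty)$. The group $N^0(\mathbb{C}P^\infty)$ is spanned by $1$ and $x_i\alpha^{p-1}$, and $[p](\alpha)$ takes these to $v_1\alpha^p$ and $0$. So $x_i\alpha^p$ vanishes in $N^2(B\bZ/p)$ if and only if $v_1$ is nonzero in $\pi_{2p-2}N$.
\end{proof}

\begin{prop} \label{prop:b}
If $v_1$ is indecomposable, then the composite
\[ H_R \longrightarrow H_\bZ \overset{b}{\longrightarrow} \Sigma^{2p+1}\bF_p \]
is null as a map of $H_S$-modules.
\end{prop}

\begin{proof}
We first show that multiplication by $\mu$ is injective on $\pi_{2p-2}H_R$. The $E^2$ term of \eqref{eq:bar} is the divided power algebra on $\mu$ and the classes $\sigma e_i$ for $i \geq 1$. It is concentrated in even total degree, so the spectral sequence collapses. Hence $\pi_{2p-2}H_R$ has a basis consisting of $\mu^{p-1}$ and classes $\mu^a w$, where $a \leq p-3$ and $w$ lifts a nonconstant divided power monomial in the $\sigma e_i$ with $i \geq 1$.

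Since $(a+1)!$ is a unit, the products $\mu^{a+1}w$ have linearly independent leading terms, all in filtration at least $2$. The remaining product $\mu^p$ is a unit multiple of $\sigma\phi(\tau_1)$ by Theorem \ref{thm:Bok}. It lies in filtration $1$, and it is nonzero by Lemma \ref{lem:tau} and the collapse. This proves injectivity.

For any $H_S$-module $X$ there is a natural exact sequence
\[ \pi_{2p+1}X \longrightarrow \pi_{2p+1}(X/\mu) \overset{\delta}{\longrightarrow} \pi_{2p-2}X \overset{\mu}{\longrightarrow} \pi_{2p}X. \]
We have just seen that $\delta=0$ for $X=H_R$. For $X=H_\bZ$ the map $\delta$ is injective, because $\pi_{2p+1}H_\bZ=0$. Therefore $\pi_{2p+1}(H_R/\mu) \to \pi_{2p+1}(H_\bZ/\mu)$ is zero. This finishes the proof, since $X/\mu \simeq \bF_p \sma_{H_S} X$, so that homotopy classes of $H_S$-module maps $X \to \Sigma^{2p+1}\bF_p$ are the same as linear functionals on $\pi_{2p+1}(X/\mu)$.
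\end{proof}

\section{$k$-invariants for $\bF_p$-algebras} \label{s:alg}
In this section $C$ is a discrete $\bF_p$-algebra and $M$ is a discrete module over $C^e=C \otimes_{\bF_p} C^{op}$.

\subsection{Changing the ground ring}
The following base change formula reduces the dependence on the ground ring to the calculations in \S \ref{s:Fp}.

\begin{lemma} \label{lem:basechange}
The spectrum $THH_S(C;M)$ is an $H_S$-module, naturally in $C$ and $M$. There is an equivalence of $\bF_p$-modules
\[ THH_R(C;M) \simeq F_{H_S}\big(H_R,THH_S(C;M)\big), \]
natural in $R$.
\end{lemma}

\begin{proof}
Write $k=\bF_p$, $k_R=k \sma_R k$ and $C_R=C \sma_R C^{op}$. Then $C_R$ is a $k_R$-algebra and $k \sma_{k_R} C_R \simeq C^e$. Let $\lambda,\rho : k \to H_R$ be the left and right units. They agree on $k_R$, so we have equivalences of $H_R$-algebras
\[ H_R \sma_{k,\lambda} C^e \simeq H_R \sma_{k_R} C_R \simeq H_R \sma_{k,\rho} C^e. \]
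The spectrum $L_R=H_R \sma_{k,\rho} C$ is a module over the last of these algebras, and hence over the first. This gives it commuting actions of $H_R$ and $C^e$. The construction is natural in $R$ and $C$, and $L_R \simeq H_R \sma_{H_S} L_S$.

As a $C^e$-module, $L_R \simeq k \sma_{k_R} C \simeq C^e \sma_{C_R} C$. It follows that
\[ THH_R(C;M) \simeq F_{C^e}(L_R,M) \simeq F_{H_S}\big(H_R,F_{C^e}(L_S,M)\big). \]
For $R=S$ the first equivalence gives the $H_S$-module structure.
\end{proof}

\subsection{Lifting to $\bZ/p^2$}
By a \emph{lift} of $C$ we mean an associative $\bZ/p^2$-algebra $E$ which is free as a $\bZ/p^2$-module and satisfies $E/pE \cong C$. The relation between lifts and second Mac Lane cohomology is classical; compare \cite{BP}. We need it in the following form.

\begin{lemma} \label{lem:lift}
If $1 \in THH_S^0(C;C)$ is divisible by $\mu$, then $C$ has a lift.
\end{lemma}

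\begin{proof}
Suppose $\mu\gamma=1$ with $\gamma \in THH_S^2(C;C)$. Then $E=C_\gamma$ is a ring, and the kernel $I$ of $E \to C$ is a square zero ideal identified with the bimodule $C$.

We restrict $\gamma$ along $\bF_p \to C$. We have $THH_S(\bF_p;C) \simeq F_{\bF_p}(H_S,C)$ as an $H_S$-module, and the equation $\mu\gamma=1$ says that the restriction of $\gamma$ takes $\mu$ to $1 \in C$. So it is the image of a nonzero class $g \in THH_S^2(\bF_p;\bF_p)$ under the unit map of coefficients. This gives a ring map $(\bF_p)_g \to E$ which is the unit $\bF_p \to C$ on the square zero ideals.

The ring $(\bF_p)_g$ has order $p^2$ and receives no map from $\bF_p$, so it is $\bZ/p^2$. Hence the element $p \in E$ is a nonzero scalar $u \in \bF_p \subset C=I$. Multiplication by $p$ on $E$ is then $u$ times the composite $E \to C = I \subset E$. Its kernel and its image are both $I$, so $E$ is a lift of $C$.
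\end{proof}

\begin{prop} \label{prop:kappa}
Suppose that $C$ has no lift. Then there is a nonzero class
\[ \kappa \in THH_\bZ^{2p+1}(C;C) \]
which maps to zero in $THH_R^{2p+1}(C;C)$ for every $R$ which is polynomial at $p$ with $v_1$ indecomposable.
\end{prop}

\begin{proof}
Let $T=THH_S(C;C)$. Since $\pi_2T=0$, the $H_S$-module map $H_S \to T$ representing $1$ factors through a map $\iota : \bF_p=H_S/\mu \to T$. Using Lemma \ref{lem:basechange}, we define $\kappa$ to be the composite
\[ H_\bZ \overset{b}{\longrightarrow} \Sigma^{2p+1}\bF_p \overset{\iota}{\longrightarrow} \Sigma^{2p+1}T. \]
It maps to zero over $R$ by Proposition \ref{prop:b}.

By \eqref{eq:b}, the restriction of $\kappa$ to the summand $H_S/\mu^p$ in \eqref{eq:split} is
\[ H_S/\mu^p \overset{\partial}{\longrightarrow} \Sigma^{2p+1}H_S \overset{1}{\longrightarrow} \Sigma^{2p+1}T. \]
If this is null then $1 \in \pi_0T$ is divisible by $\mu^p$, which is impossible by Lemma \ref{lem:lift}.
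\end{proof}

\subsection{An algebra with no lift} \label{ss:plane}
The projective plane over $\bF_p$ cannot be lifted to $\bZ/p^2$ together with its incidences, because von Staudt's construction of addition would then force $p=0$. This is a well known source of non-liftable varieties \cite{Va, La}. We encode the plane in a finite dimensional algebra.

Let $V=\bF_p^3$. Consider the $\bF_p$-linear category with the following formally distinct objects, arranged in four layers:
\begin{itemize}
\item an object $s$, with underlying vector space $\bF_p$;
\item an object $P$ for each one-dimensional subspace $P \subset V$;
\item the object $V$;
\item an object $V/L$ for each two-dimensional subspace $L \subset V$.
\end{itemize}
The morphisms out of $s$ are all linear maps. The morphisms $P \to V$, $V \to V/L$ and $P \to V/L$ are the scalar multiples of the inclusion, the projection and their composite. All endomorphisms are scalars, and all other morphisms are zero. These linear maps are closed under composition. Note that $Hom(P,V/L)=0$ if $P \subset L$. Let $D$ be the direct sum of all the $Hom$ spaces, regarded as an algebra under composition.

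\begin{prop} \label{prop:D}
The algebra $D$ has no lift, and $THH_{\bF_p}^n(D;D)=0$ for $n \geq 4$.
\end{prop}

\begin{proof}
Hochschild cohomology over $\bF_p$ can be computed from the reduced bar complex relative to the separable subalgebra spanned by the identity morphisms. Since there are four layers, this complex vanishes above degree $3$.

Suppose $E$ is a lift of $D$. Lift the identity morphisms to orthogonal idempotents $\epsilon_x \in E$. Each $\epsilon_yE\epsilon_x$ is a free $\bZ/p^2$-module lifting $Hom(x,y)$. In particular $\tilde{V}=\epsilon_VE\epsilon_s$ lifts $V$. For each $P$, the product of generators of $\epsilon_VE\epsilon_P$ and $\epsilon_PE\epsilon_s$ is a vector $v_P \in \tilde{V}$ lifting a generator of $P$. For each $L$, multiplication by a generator of $\epsilon_{V/L}E\epsilon_V$ is a functional
\[ f_L : \tilde{V} \to \epsilon_{V/L}E\epsilon_s \cong \bZ/p^2 \]
whose reduction mod $p$ has kernel $L$. If $P \subset L$ then $\epsilon_{V/L}E\epsilon_P=0$, and associativity gives $f_L(v_P)=0$.

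Given a basis of $\tilde{V}$ lifting the standard basis of $V$, call $w \in \bZ^3$ \emph{good} if it is nonzero mod $p$ and agrees mod $p^2$ with a unit multiple of $v_P$, where $P$ is spanned by $w$ mod $p$. We can choose the basis so that
\[ X=(1,0,0), \quad Y=(0,1,0), \quad O=(0,0,1), \quad U=(1,1,1) \]
are good. Indeed, take multiples of the first three vectors $v_P$ as a basis, and then rescale them by units congruent to $1$ mod $p$.

Suppose two pairs of good vectors span different planes $L$ and $L'$ mod $p$, and that $w$ is nonzero mod $p$ and is an integer combination of each pair. Then $w$ is good. To see this, note that the common kernel of $f_L$ and $f_{L'}$ is free of rank one, and that it contains both $w$ and the corresponding $v_P$.

It follows that $W=U-O=X+Y$ is good. If $(n,0,1)$ is good then so is
\[ (n+1,1,1)=(n,0,1)+W=U+nX, \]
and then so is
\[ (n+1,0,1)=(n+1,1,1)-Y=O+(n+1)X. \]
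By induction $(p,0,1)$ is good. It spans the same subspace mod $p$ as $(0,0,1)$, so these two vectors are proportional mod $p^2$. This is a contradiction.
\end{proof}

\section{Comparing the two units} \label{s:units}
In this section $R$ is $p$-local and polynomial at $p$, and we abbreviate $\Zp$ to $Z$. Let $B=Z \sma_R Z$, with left and right units $\eta_L,\eta_R : Z \to B$. The homotopy of $B$ is an exterior algebra over $Z$ on classes of degree $|x_i|+1$ for $i \geq 1$. In particular it is torsion free. We put $P_\infty B=B$.

\begin{lemma} \label{lem:transfer}
Let $0 \leq n \leq \infty$, and suppose $\eta_L,\eta_R : Z \to P_nB$ are homotopic as maps of commutative $S$-algebras. Let $A$ and $A'$ be $Z$-algebras, with homotopy in degrees $0,\ldots,n$ if $n$ is finite. If $A \simeq A'$ as $R$-algebras, then $A \simeq A'$ as $Z$-algebras.
\end{lemma}

\begin{proof}
Form the $P_nB$-algebra $K=P_nB \sma_Z A$ using $\eta_R$. Restricting scalars along $\eta_L$ and $\eta_R$ gives $Z$-algebras $K_L$ and $K_R$. There is an evident $Z$-algebra map $A \to K_R$. The homotopy between the units gives an equivalence $K_R \simeq K_L$ which is the identity on homotopy groups.

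An $R$-algebra equivalence $f : A \to A'$ is adjoint to a $Z$-algebra map $Z \sma_R A \to A'$. This factors through $K_L$, because $Z \sma_R A = B \sma_Z A \to K_L$ is an equivalence if $n=\infty$, and becomes one on applying $P_n$ otherwise. The resulting $Z$-algebra map
\[ A \to K_R \simeq K_L \to A' \]
agrees with $f$ on homotopy groups.
\end{proof}

\begin{prop} \label{prop:units}
The maps $\eta_L,\eta_R : Z \to P_nB$ are homotopic as maps of commutative $S$-algebras for $n=2p-2$. If $v_1$ is decomposable, they are homotopic for $n=4p-4$.
\end{prop}

\begin{proof}
Let $\mathbb{L}$ be the cotangent complex of $Z$ as a commutative $S_{(p)}$-algebra. The units agree in $P_0B=Z$. Given a homotopy between them in $P_{i-1}B$, they differ in $P_iB$ by an element of
\[ [\mathbb{L},\Sigma^i\pi_iB]_Z \cong Hom(\pi_i\mathbb{L},\pi_iB) \oplus Ext(\pi_{i-1}\mathbb{L},\pi_iB), \]
since $P_iB \to P_{i-1}B$ is a square zero extension \cite[\S 7.4.1]{Lu}. The $Hom$ term is zero, because $\mathbb{L}$ is rationally trivial and $\pi_iB$ is torsion free.

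The cofiber $Z/S_{(p)}$ of the unit is $(2p-2)$-connective. By \cite[Theorem 7.4.3.12]{Lu}, the canonical map $Z \sma (Z/S_{(p)}) \to \mathbb{L}$ therefore has $(4p-4)$-connective fiber. In positive degrees below $4p-4$ the only homotopy of $Z \sma Z$ is a copy of $\bZ/p$ in degree $2p-2$, so the same is true of $\mathbb{L}$. Hence the $Ext$ term vanishes for all $i \leq 4p-4$ except possibly $i=2p-1$. This proves the first statement.

Now suppose $v_1$ is decomposable, put $\pi=\pi_{2p-1}B$, and let $d \in Ext(\bZ/p,\pi)$ be the difference class. By the previous paragraph, $d$ is determined by the $Z$-module map
\[ \bar{d} : Z \sma Z \to \Sigma^{2p-1}\pi \]
which it induces, and $\bar{d}$ is determined by its effect on $\pi_{2p-1}(\bF_p \sma_Z -)$. The map $\Sigma^{2p-1}\pi \to P_{2p-1}B$ is injective on $\pi_{2p-1}(\bF_p \sma_Z -)$, where $Z$ acts through $\eta_L$. Its composite with $\bar{d}$ is the difference of the $Z$-linear extensions of $\eta_R$ and $\eta_L$.

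The extension of $\eta_L$ factors through $Z$, and that of $\eta_R$ comes from the canonical map $Z \sma Z \to B$. So it suffices to show that
\[ \pi_{2p-1}(\bF_p \sma Z) \to \pi_{2p-1}(\bF_p \sma_R Z) \]
is zero. The target injects into $\pi_{2p-1}(\bF_p \sma_R \bF_p)$, so this follows from Lemma \ref{lem:tau}.
\end{proof}

\section{Proof of Theorems \ref{thm:A} and \ref{thm:B}} \label{s:proof}
Since $MU$ is polynomial at $p$ and $v_1$ is one of its polynomial generators, Theorem \ref{thm:A} is a special case of Theorem \ref{thm:B}.

We start with the second part of Theorem \ref{thm:B}. Cases (a) and (b) follow from Lemma \ref{lem:transfer} and Proposition \ref{prop:units}. In case (c) the homotopy of $B$ vanishes above degree $4p-4$, so the same proposition lets us apply the lemma with $n=\infty$. Case (a) also shows that the bound $m \geq 2p-1$ in Theorem \ref{thm:A}(1) is necessary, over any $R$ which is polynomial at $p$.

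For the rest of the proof suppose $v_1$ is indecomposable. Let $D$ be the algebra from \S \ref{ss:plane}, and let $\kappa \in THH_\bZ^{2p+1}(D;D)$ be the class given by Propositions \ref{prop:kappa} and \ref{prop:D}. The DGA $D_\kappa$ has homology $D$ in degrees $0$ and $2p-1$. By Lemma \ref{lem:formal} it is formal over $R$ but not over $\bZ$. With $R=MU$, this proves the conjecture of Bay{\i}nd{\i}r and Land.

Suppose that the $\bZ$-linear $\infty$-category of $D_\kappa$-modules were equivalent to that of modules over its homology. The homology is a DGA over $\bF_p$, so $D_\kappa$, being the endomorphism algebra of an object, would be quasi-isomorphic to a DGA over $\bF_p$. The $k$-invariant of the latter lies in $THH_{\bF_p}^{2p+1}(D;D)$, which is zero by Proposition \ref{prop:D}. Then $D_\kappa$ would be formal over $\bZ$, a contradiction. This proves (2).

To reach higher degrees, let $G=\bZ/p$ and regard $D$ as a bimodule over the group algebra $D[G]=D \sma S[G]$ through the augmentation. The homotopy orbits of $G \times G^{op}$ acting on $G$ form the space $BG$. Hence
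\[ THH_R(D[G];D) \simeq F(BG_+,THH_R(D;D)), \]
naturally in the ground ring. The map $THH_\bZ(D;D) \to THH_R(D;D)$ is $\bF_p$-linear by Lemma \ref{lem:basechange}, so we get decompositions
\[ THH_R^n(D[G];D) \cong \bigoplus_{j=0}^n THH_R^{n-j}(D;D) \otimes H^j(BG;\bF_p) \]
which are compatible with the corresponding ones over $\bZ$. For $m \geq 2p-1$ choose a nonzero $h \in H^{m-2p+1}(BG;\bF_p)$. Then $\kappa \otimes h$ is a nonzero class in $THH_\bZ^{m+2}(D[G];D)$ which dies over $R$. By Lemma \ref{lem:formal}, the DGA $A_m=D[G]_{\kappa \otimes h}$ has the properties required in (1).

Finally, for $m \geq 2p-1$ form the pullback of DGAs
\[ A'_m = A_m \times_{D[G]} \Big( D[G] \vee \bigvee_{n \geq 2p-1,\ n \neq m} \Sigma^nD \Big). \]
As an $R$-algebra this is $D[G] \vee \bigvee_{n \geq 2p-1}\Sigma^nD$, which does not depend on $m$. The map $P_nA'_m \to P_0A'_m$ has a $\bZ$-algebra section for $n<m$, since it is then a trivial square zero extension. It has none for $n \geq m$, since it then factors through $A_m \to D[G]$. So the quasi-isomorphism type of $A'_m$ determines $m$, which proves (3). None of these DGAs depends on $R$. \qed

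\section{$K$-theory and topological modular forms} \label{s:ku}
\begin{proof}[Proof of Theorem \ref{thm:C}]
The spectrum $ku$ is polynomial at every prime, on one generator of degree $2$, and $ko$ is polynomial at odd primes, on one generator of degree $4$. For $p \geq 5$ we have $\pi_*\tmf_{(p)}=\Zp[c_4,c_6]$ with $|c_4|=8$ and $|c_6|=12$. In each of these cases $v_1$ is nonzero mod $p$. For degree reasons it is indecomposable exactly for $ku$ at $p=2$, for $ko$ at $p=3$, and for $\tmf$ at $p=5$ and $p=7$. In these cases Theorem \ref{thm:B}(1) gives DGAs which are equivalent but not quasi-isomorphic.

There are maps of commutative $S$-algebras $\tmf \to ko \to ku$, the first coming from the Tate curve \cite[Appendix A]{HL}. Restricting equivalences along these gives examples for $ko$ at $p=2$ and for $\tmf$ at $p=2$ and $p=3$.

At all remaining primes $v_1$ is decomposable. The sum $\sum_i(|x_i|+1)$ is $3$ for $ku$, $5$ for $ko$ and $22$ for $\tmf$. This is at most $4p-4$ when $p \geq 3$, $p \geq 5$ and $p \geq 11$ respectively, so Theorem \ref{thm:B}(2c) applies.
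\end{proof}

Theorem \ref{thm:B} does not decide what happens in high degrees for a general polynomial ground ring with $v_1$ decomposable and $\sum_i(|x_i|+1)>4p-4$. By Lemma \ref{lem:transfer}, examples over such a ring can exist only if the two units of $\Zp \sma_R \Zp$ differ at some later Postnikov stage.

\end{document}
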